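\documentclass[prd,aps,twocolumn,nofootinbib,amsmath,floatfix]{revtex4}

\usepackage{times}
\usepackage{bm}
\usepackage{slashed}
\usepackage{hyperref}

\begin{document}

\title{Radiative corrections to the Dalitz plot of $K_{e3}^\pm$ decays: Real photons to order $e^2p^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain in closed form the real-photon correction of chiral order $e^2p^4$ to the Dalitz plot of $K_{e3}^\pm$ decays, in both the four-body and the three-body regions. The terms added to the known pointlike result come from the slope of the vector form factor, the vector structure functions, and the chiral anomaly. These inputs are nearly constant at this order and are kept as free coefficients. The new terms are given first as rational functions of the photon variables and then fully integrated. They lower the photon-inclusive $K_{e3}^\pm$ rate by a fraction $1.7(2)\times10^{-4}$, one fifth of which comes from the four-body region. Crossing gives the corresponding correction to the $K_{e3}^0$ rate. The most precise calculation so far estimated the missing real-photon terms by power counting as $\pm1\times10^{-4}$ for $K_{e3}^\pm$ and $\pm2\times10^{-4}$ for $K_{e3}^0$. We find that they amount to $-1.4(2)\times10^{-4}$ and $-3.2(5)\times10^{-4}$, respectively.
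\end{abstract}

\maketitle

Radiative corrections (RC) to $K_{l3}$ decays are hard to control because the photon probes the interior of the mesons. Low's theorem \cite{low} fixes the bremsstrahlung amplitude only through order zero in the photon momentum, whereas an experiment without a photon veto accepts photons carrying almost half of the kaon mass. This matters in particular in the four-body region (FBR) of the Dalitz plot, which cannot be reached without radiating. There is also a practical obstacle. When the hadronic structure is included, it is usually integrated numerically with specific photon cuts, and the outcome cannot be reused in a fit to the Dalitz plot.

For pointlike mesons the bremsstrahlung RC have been known since the work of Ginsberg \cite{gins}. Ju\'arez-Le\'on {\it et al.}\ \cite{juarez} gave analytical formulas for the three-body region (TBR) to order $(\alpha/\pi)(q/M_1)$, with $q$ the momentum transfer and $M_1$ the kaon mass. Torres {\it et al.}\ \cite{torres} extended them to the FBR, which adds about $0.5\%$ to the $K_{e3}^\pm$ rate. Their formula contains neither derivatives of the form factors nor structure-dependent emission. In chiral perturbation theory the RC are complete to order $e^2p^2$ \cite{cir02,cir08}. The most precise evaluation known to us is that of Seng {\it et al.}\ \cite{seng21,seng22}. It keeps the full form factors in the convection term, takes the rest of the radiative amplitude at lowest order, and assigns a power-counting error to the omitted real-photon terms of order $e^2p^4$. The amplitude needed for those terms does exist \cite{beg,gasser,kubis}. It has been integrated numerically for events with a detected photon, that is, with cuts on the photon energy and angle. A numerical model calculation with form factors at the vertices is also available for neutral kaons \cite{andre}.

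Our aim is to integrate this amplitude analytically over the unobserved photon and neutrino, at every point of the Dalitz plot and without expanding in $q/M_1$. We then apply the result to the total rates and replace the power-counting estimate of Refs.~\cite{seng21,seng22} by a calculation. We follow Ginsberg in leaving the integral over the missing mass to the end. Only the electron modes are treated. In the muon modes the FBR contributes at most a few times $10^{-4}$ of the rate \cite{seng22}.

The process under study is
\begin{equation}
K^+(p_1)\to\pi^0(p_2)+e^+(l)+\nu_e(p_\nu)+\gamma(k). \label{eq:decay}
\end{equation}
We work in the kaon rest frame and in units $M_1=1$. The energies of the pion, positron, and photon are $E_2$, $E$, and $\omega$, the squared pion mass is $r$, and $q=p_1-p_2$. A point of the Dalitz plot is specified by
\begin{equation}
y=2E,\qquad a=q_0+|\mathbf q|,\qquad b=q_0-|\mathbf q|,
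\end{equation}
where $(1-a)(1-b)=r$. We also need
\begin{eqnarray}
&&t=q^2=ab,\qquad S=a+b,\qquad D=a-b,\nonumber\\
&&c=S-y,\qquad B=cy-t=(a-y)(y-b).
\end{eqnarray}
The three remaining variables are
\begin{equation}
x=2k\cdot p_\nu,\qquad s=2k\cdot l,\qquad w=2\omega,
\end{equation}
and we abbreviate $\rho=t-x$, $\chi=\rho w-xy$, $P=l+k$, and $W=l+p_\nu$. Then $W^2=\rho-s$ and $2p_1\cdot p_\nu=c-w$. The terms to be computed have no infrared or mass singularity, so we set the positron mass $m$ to zero in them.

Since $x=t-2q\cdot l$, varying the direction of $\mathbf l$ moves $x$ between
\begin{equation}
x_-=a(b-y)\qquad\mathrm{and}\qquad x_+=b(a-y), \label{eq:lim}
\end{equation}
subject to $x\geq0$. The TBR is $b<y<a$, where $0<x<x_+$. The FBR is $0<y<b$, where $x_-<x<x_+$.

We take the one-loop amplitude of Ref.~\cite{beg} in the form given in Eqs.~(2.2), (2.8), (2.9), (2.13), and (2.14) of Ref.~\cite{kubis}. Let $\epsilon$ be the polarization vector of the outgoing photon, with complex conjugation understood, in the gauge $\epsilon\cdot p_1=0$. The terms of the hadronic tensor proportional to $p_{1\mu}$, $k_\mu$, or $W_\nu$ then drop out, and what remains is
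\begin{equation}
\mathsf M_B=eG_FV_{us}^*\,\epsilon^\mu\,\bar u\left[\mathcal H_{\mu\nu}\gamma^\nu-\frac{\slashed F\slashed P\gamma_\mu}{s}\right]v_L, \label{eq:MB}
\end{equation}
where $v_L=\frac12(1-\gamma_5)v$, $F=2f_+p_2+f_1q$, and
\begin{eqnarray}
\mathcal H_{\mu\nu}&=&f_1g_{\mu\nu}+4f'q_\mu p_{2\nu}+d_{V\mu}k_\nu-(d_V\cdot k)g_{\mu\nu}\nonumber\\
&&\mbox{}-i\varepsilon_{\mu\nu\alpha\beta}\,d_A^\alpha k^\beta ,
\end{eqnarray}
with $\varepsilon_{0123}=1$. The form factors $f_+$ and $f_1=f_++f_-$ are evaluated at $t$, and
\begin{eqnarray}
&&f'=\frac{f_+(t)-f_+(W^2)}{t-W^2},\nonumber\\
&&d_V=V_1p_2+V_2q,\qquad d_A=A_1p_2-A_2q .
\end{eqnarray}
At order $p^4$ the axial structure functions $A_i$ are constants fixed by the anomaly. The vector functions $V_i$ are real, with a standard deviation over phase space below $0.01$. Their values are \cite{kubis}
\begin{eqnarray}
&&V_1=-1.24\pm0.4,\qquad V_2=-0.19\pm0.2,\nonumber\\
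&&A_1=-1.19\pm0.4,\qquad A_2=0.30\pm0.1, \label{eq:input}
\end{eqnarray}
where the errors are the estimates of order $p^6$ made in that reference. Our one approximation to this amplitude is that $f'$ and the $V_i$ do not depend on the photon variables. For $f'$ this is exact when $f_+$ is linear. Any dependence on $t$ is allowed.

Because $\bar u\slashed q=\bar u\slashed P$ and $P^2=s$, the two terms with $f_1$ in Eq.~(\ref{eq:MB}) cancel. Acting on $v_L$, the vector structure equals $\frac12[\slashed k\slashed\epsilon,\slashed d_V]$ and the axial one equals $-\frac12\{\slashed k\slashed\epsilon,\slashed d_A\}$. Hence $\mathsf M_B=-2eG_FV_{us}^*\mathcal M$, with
\begin{eqnarray}
\mathcal M&=&\bar u\bigg[f_+\frac{\slashed p_2\slashed P\slashed\epsilon}{s}+2f'(p_2\cdot\epsilon)\slashed p_2\nonumber\\
&&\quad\mbox{}+\frac14\slashed d_+\slashed k\slashed\epsilon-\frac14\slashed k\slashed\epsilon\slashed d_-\bigg]v_L \label{eq:M}
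\end{eqnarray}
and $d_\pm=d_V\pm d_A$. We call the first term $f_+\mathcal M_0$. Its square is the pointlike contribution, which in the FBR corresponds to the function $A_{1F}$ of Ref.~\cite{torres}. The new terms of order $e^2p^4$ are its interferences with the other three. Products of those three among themselves belong to the next order and are dropped.

The interferences are easiest to find with two-component spinors. For any vector $d$ let $\hat d=d_0-\mathbf d\cdot\bm\sigma$ and $\tilde d=d_0+\mathbf d\cdot\bm\sigma$. We write $\hat l=\psi\psi^\dagger$, $\hat p_\nu=\eta\eta^\dagger$, $\hat k=we_1e_1^\dagger$, and $\tilde k=we_2e_2^\dagger$, with $e_1$ and $e_2$ orthonormal. The two photon helicities are $\tilde\epsilon=-\hat\epsilon=\sqrt2e_1e_2^\dagger$ and $\sqrt2e_2e_1^\dagger$. Apart from the $f'$ term, Eq.~(\ref{eq:M}) gives for them
\begin{eqnarray}
\frac{\mathcal M_+}{\sqrt2}&=&(e_2^\dagger\psi)\left[\frac{f_+}{s}\eta^\dagger\tilde p_2\hat Pe_1+\frac w4\eta^\dagger\tilde d_+e_1\right],\\
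\frac{\mathcal M_-}{\sqrt2}&=&\frac{f_+}{s}(\eta^\dagger\tilde p_2\psi)(e_1^\dagger\hat le_2)+\frac w4(\eta^\dagger e_2)(e_1^\dagger\tilde d_-\psi).\nonumber
\end{eqnarray}
Each helicity thus sees only one of the vectors $d_\pm$. Using $|e_2^\dagger\psi|^2=s/w$, the interferences are $f_+T^\pm(d_\pm)$, where
\begin{subequations}
\label{eq:traces}
\begin{eqnarray}
T^+(d)&=&\frac1{2w}\mathrm{Tr}\,(\slashed p_\nu\slashed p_2\slashed P\slashed p_1\slashed k\slashed d),\\
T^-(d)&=&\frac1{2sw}\mathrm{Tr}\,(\slashed p_\nu\slashed p_2\slashed l\slashed d\slashed k\slashed p_1\slashed l\slashed k).
\end{eqnarray}
\end{subequations}
By linearity it suffices to know $T_1^\pm=T^\pm(p_1)$ and $T_2^\pm=T^\pm(q)$.

For the $f'$ term we sum over linear polarizations,
\begin{equation}
\sum_\epsilon(p_2\cdot\epsilon)\,\epsilon=q_\perp=q-\beta p_1-\frac{S-2\beta}{w}k,
\end{equation}
with $\beta=(s+x)/w$. The interference is then $f_+f'T_S$, where
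\begin{equation}
T_S=\frac{4\,l\cdot q_\perp}{s}\left[2H(l)+H(k)\right]-2H(q_\perp) \label{eq:TSdef}
\end{equation}
and $H(d)=\frac12\mathrm{Tr}\,(\slashed p_\nu\slashed p_2\slashed d\slashed p_2)$. Explicitly,
\begin{eqnarray}
H(l)&=&B+x(1-y)+w(\rho-y)+s(1-c+x),\nonumber\\
H(k)&=&(c-\rho)(w-s)-(w-s)^2-x(1-y),\nonumber\\
H(p_1)&=&c-t(2-y)-w(1-t)+s(2-S),\nonumber\\
H(q)&=&B+(c-t)^2+w(2t-S)+s(1-t).
\end{eqnarray}
Working out Eqs.~(\ref{eq:traces}) and (\ref{eq:TSdef}), we obtain
\begin{widetext}
\begin{subequations}
\label{eq:T}
\begin{eqnarray}
T_1^+&=&(c-w)(y+w-s)+s-x-\frac\rho2+\frac{(2x-c)s-xy}{2w},\\
T_1^-&=&\frac{cy+\rho}2-xy-\frac{y\chi}{2s}+\frac{(2x-c)s-xy}{2w},\\
T_2^+&=&\frac{(y+w-s)(cs-2ws+\chi)-2s(\rho-s)}{2w},\\
T_2^-&=&c\rho-xy-\frac{x\rho}2-\frac{\rho\chi}{2s}+\frac{x(cy-xy-2\rho)+(2x+cx-c^2)s}{2w},\\
\frac12T_S&=&\frac\chi s\left[\frac{2B+x(1-y)}w+\rho+c-2y-w\right]+\frac{4(x+s)[B+x(1-y)+s(1-c+x)]}{w^2}+\frac{N_0+N_1s+(2-c)s^2}w\nonumber\\
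&&\mbox{}+(c+2y-2x)w+(\rho+2x-2y-2)s+x\rho+3\rho(1-c-y)+2x(c-y)+4y^2-c^2,
\end{eqnarray}
\end{subequations}
where
\begin{eqnarray}
N_0&=&2x\rho-x^2(2+y)+x(c-5y+5cy+3y^2)+2(c+2y)(\rho-cy),\nonumber\\
N_1&=&2\rho-3x(c+y)-c-8y+2c^2+5cy.
\end{eqnarray}
\end{widetext}

The uncorrected distribution is $d\Gamma/dy\,dt=4\mathcal NBf_+^2$, where $\mathcal N=G_F^2|V_{us}|^2M_1^5/(256\pi^3)$ and $B$ is the value of $|\bar u\slashed p_2v_L|^2$ in the nonradiative decay. The phase space of $q\to e\nu$ is $dy/(8\pi D)$. That of $q\to e\nu\gamma$ has an additional factor $dx/(16\pi^2)$ and an average, denoted by a bar, over the direction of the photon in the rest frame of $k+p_\nu$. The term to be added to the pointlike distribution is therefore
\begin{eqnarray}
\frac{d\,\delta\Gamma}{dy\,dt}&=&\frac\alpha\pi\mathcal Nf_+\Big\{f'R_S+\sum_\pm\big[(V_1\pm A_1)(R_1^\pm-R_2^\pm)\nonumber\\
&&\qquad\qquad\mbox{}+(V_2\mp A_2)R_2^\pm\big]\Big\}, \label{eq:first}
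\end{eqnarray}
where, for each of the five functions,
\begin{equation}
R=\int_{\max(0,x_-)}^{x_+}dx\,\overline T. \label{eq:R}
\end{equation}
Equations (\ref{eq:T}), (\ref{eq:first}), and (\ref{eq:R}) are the first form of our result. They give the correction over the whole Dalitz plot as a triple integral of rational functions.

To perform the integrals, we first observe that one calculation covers both regions. The average $\overline T$ depends on $a$ and $b$ only through $S$ and $t$, while the exchange $a\leftrightarrow b$ turns $x_+$ into $x_-$. Let us define $\langle g\rangle=\int_0^{x_+}dx\,\overline g$ and write $\Phi(a,b)=\langle T\rangle$ for the closed formula found below. Then, at fixed $y$,
\begin{equation}
R^{\mathrm{TBR}}=\Phi(a,b),\qquad R^{\mathrm{FBR}}=\Phi(a,b)-\Phi(b,a). \label{eq:rule}
\end{equation}

We now compute the averages. In the rest frame of $k+p_\nu$,
\begin{equation}
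w=\tfrac12(c-\Delta\cos\vartheta),\qquad s=\tfrac12\rho(1-\cos\vartheta'),
\end{equation}
where $\Delta^2=c^2-4x$, and $\vartheta$ and $\vartheta'$ are the angles that the photon makes with $\mathbf p_1$ and $\mathbf l$. The condition $2p_1\cdot l=y$ fixes the cosine of the angle between these two vectors to be $(c-2w_0)/\Delta$, with $w_0=xy/\rho$. Isotropy gives $\overline w=c/2$, $\overline s=\rho/2$, and
\begin{eqnarray}
&&\overline{w^2}=\frac{c^2-x}3,\qquad\overline{ws}=\frac{2c\rho-xy}6,\nonumber\\
&&\overline{s^2}=\frac{\rho^2}3,\qquad\overline{1/w^2}=\frac1x. \label{eq:av1}
\end{eqnarray}

At fixed $s=\rho\zeta$, the average over the azimuth gives $w$ the mean $w_0+(c-2w_0)\zeta$ and the variance $2\zeta(1-\zeta)[w_0(c-w_0)-x]$. Since $\chi=\rho(w-w_0)$, the poles at $\zeta=0$ cancel, and
\begin{eqnarray}
&&\overline{\chi/s}=c-2w_0,\qquad\overline{\chi w/s}=\tfrac12c^2-w_0^2-x,\nonumber\\
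&&\overline{\chi/(sw)}=\ln\frac{\rho^2}{xy^2}. \label{eq:av2}
\end{eqnarray}
The last average is the difference of the standard integrals $\rho\,\overline{1/s}=\ln[\rho^2/(m^2x)]$ and $xy\,\overline{1/(sw)}=\ln(y^2/m^2)$, in which a small mass $m$ serves as a regulator.

At fixed $w$, and with $\tau=cy-2\rho$, the mean and the variance of $s$ are
\begin{equation}
\frac{yw}2+\frac{\tau(2x-cw)}{2\Delta^2},\quad
\frac{x(y^2\Delta^2-\tau^2)(cw-w^2-x)}{2\Delta^4}.
\end{equation}
The integral over $w$ introduces
\begin{equation}
G=\overline{1/w}=\frac1\Delta\ln\frac{c+\Delta}{c-\Delta},\qquad\Delta^2\dot G=2G-\frac cx, \label{eq:G}
\end{equation}
where a dot stands for $d/dx$. Using the second relation to remove the negative powers of $\Delta$, we find
\begin{eqnarray}
\overline{s/w}&=&\tfrac12(y+\tau x\dot G),\nonumber\\
\overline{s^2/w}&=&\tfrac18\left[x^2(\tau^2\ddot G-2y^2\dot G)+y(cy-2\tau)\right], \label{eq:av3}
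\end{eqnarray}
and
\begin{eqnarray}
2x\,\overline{s/w^2}+c\,\overline{s/w}&=&xyG+\rho,\nonumber\\
x\,\overline{s^2/w^2}+c\,\overline{s^2/w}&=&xy\,\overline{s/w}+\tfrac12\rho^2. \label{eq:av4}
\end{eqnarray}

The integral over $x$ is done by parts. Let $\xi=a-y$, so that $c=\xi+b$ and $x_+=\xi b$. As $G$ is even in $\Delta$, we may take $\Delta=\xi-b$ at the upper limit. There $\tau=y\Delta$, and Eq.~(\ref{eq:G}) shows that no inverse power of $\Delta$ survives in the boundary terms. The leftover integrals follow from $\langle G\rangle=-\xi\ln(\xi/c)-b\ln(b/c)$ and
\begin{equation}
(4j+2)\langle x^jG\rangle=jc^2\langle x^{j-1}G\rangle-x_+^j\left[(\xi-b)\ln\frac\xi b+\frac cj\right],
\end{equation}
which is obtained by differentiating $x^j\Delta^2G$. In this way we arrive at eight functions of the form
\begin{equation}
\theta_i=g_i\ln\frac\xi c+h_i\ln\frac bc+x_+n_i, \label{eq:theta}
\end{equation}
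whose definitions and polynomials are listed in Table \ref{t:theta}. The logarithm in Eq.~(\ref{eq:av2}) leads to two more,
\begin{eqnarray}
\theta_9&=&\Big\langle\frac\chi{sw}\Big\rangle=x_+\ln\frac b\xi+2t\ln\frac ay-x_+,\\
\theta_{10}&=&\Big\langle\frac{x\chi}{sw}\Big\rangle=\frac{x_+^2}2\ln\frac b\xi+t^2\ln\frac ay-tx_+-\frac{x_+^2}4.\nonumber
\end{eqnarray}
Everything else is a Laurent polynomial in $\rho=t-x$, for which
\begin{equation}
\langle\rho^{j-1}\rangle=\frac{b^j(a^j-y^j)}j\quad(j\neq0),\qquad\langle\rho^{-1}\rangle=\ln\frac ay. \label{eq:rho}
\end{equation}

\begin{table*}
\caption{\label{t:theta}The integrals $\theta_1,\ldots,\theta_8$ and the polynomials of Eq.~(\ref{eq:theta}). Here $\xi=a-y$, $c=\xi+b$, and $x_+=\xi b$.}
\footnotesize
\renewcommand{\arraystretch}{1.5}
\begin{ruledtabular}
\begin{tabular}{llll}
$\theta_i$ & $g_i$ & $h_i$ & $n_i$\\
\hline
$\theta_1=\langle1/w\rangle$ & $-\xi$ & $-b$ & $0$\\
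$\theta_2=\langle x/w\rangle$ & $-\frac16\xi^2(\xi+3b)$ & $-\frac16b^2(b+3\xi)$ & $-\frac16c$\\
$\theta_3=\langle x^2/w\rangle$ & $-\frac1{30}\xi^3(\xi^2+5\xi b+10b^2)$ & $-\frac1{30}b^3(b^2+5\xi b+10\xi^2)$ & $-\frac1{30}c^3-\frac1{20}cx_+$\\
$\theta_4=\langle s/w\rangle$ & $\frac16\xi^2(2\xi+3y)$ & $\frac16b^2(2b-3y)$ & $\frac13c+\frac12y$\\
$\theta_5=\langle xs/w\rangle$ & $\frac1{30}\xi^3[\xi(3\xi+5b)+5y(\xi+2b)]$ & $\frac1{30}b^3[b(3b+5\xi)-5y(b+2\xi)]$ & $\frac1{10}c^3+\frac16cy(\xi-b)+\frac1{60}x_+(15y-11c)$\\
$\theta_6=\langle s/w^2\rangle$ & $-\frac12\xi(\xi+2y)$ & $-\frac12b^2$ & $-\frac12$\\
$\theta_7=\langle s^2/w\rangle$ & $-\frac1{30}\xi^3(6\xi^2+15\xi y+10y^2)$ & $-\frac1{30}b^3(6b^2-15by+10y^2)$ & $-\frac15c^3-\frac1{12}cy^2-\frac14y(2c+y)(\xi-b)$\\
 & & & \qquad$+\frac1{20}x_+(14c+5y)$\\
$\theta_8=\langle s^2/w^2\rangle$ & $\frac16\xi^2(3\xi^2+8\xi y+6y^2)$ & $\frac16b^3(3b-4y)$ & $\frac12c^2+\frac13cy+y^2+y(\xi-b)-\frac54x_+$\\
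\end{tabular}
\end{ruledtabular}
\end{table*}

We insert these integrals into Eqs.~(\ref{eq:T}). In $T_S$ we first use Eqs.~(\ref{eq:av4}) to eliminate the terms in which $s/w^2$ or $s^2/w^2$ is multiplied by $x$. The outcome is
\begin{widetext}
\begin{subequations}
\label{eq:second}
\begin{eqnarray}
\Phi_1^+&=&\theta_5-\frac c2\theta_4-\frac y2\theta_2+\frac16\left\langle c^2+3cy-c\rho-(4+y)x\right\rangle,\\
\Phi_1^-&=&\theta_5-\frac c2\theta_4-\frac y2\theta_2+\left\langle\frac\rho2-xy+\frac{xy^2}\rho\right\rangle,\\
2\Phi_2^+&=&-y^2\theta_2+(cy-2t)\theta_4+(2+y)\theta_5+(2-c)\theta_7+\frac16\left\langle2c\rho+\rho^2-4xy\right\rangle,\\
2\Phi_2^-&=&(cy-2t)\theta_2+(2-y)\theta_3-c^2\theta_4+(2+c)\theta_5+\left\langle\rho(c-x)\right\rangle,\\
\frac12\Phi_S&=&2B\left[\theta_9-(c+2y)\theta_1+2\theta_6\right]+(1-y)\theta_{10}+(2t-c-5y+3cy+y^2)\theta_2+(y-4)\theta_3\nonumber\\
&&\mbox{}+(2t-5c-8y+4c^2+7cy)\theta_4+(y-5c-2)\theta_5+(2-5c)\theta_7+4(1-c)\theta_8\nonumber\\
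&&\mbox{}+\left\langle3cy+4y^2+(2-4c-6y)\rho+(1+c-8y)x+4x\rho+\frac52\rho^2-2(c-2y)\frac{xy}\rho+\frac{x^2y^2}{\rho^2}\right\rangle.
\end{eqnarray}
\end{subequations}
\end{widetext}

Equations (\ref{eq:second}), with the rule (\ref{eq:rule}), are the second form of our result. They express the real-photon correction of order $e^2p^4$ at every point of the FBR and the TBR through elementary functions. Adding Eq.~(\ref{eq:first}) to the pointlike distribution brings the bremsstrahlung RC to this order, with the hadronic parameters left free for a fit.

For the numerical illustrations we evaluate the formulas directly, with physical meson masses and the inputs (\ref{eq:input}). We take $f_+=1+\lambda_+t/M_{\pi^\pm}^2$ with $\lambda_+=0.028\pm0.002$, so that $f'=0.350$. The error on $\lambda_+$ is meant to allow for the neglected curvature. The departure of $f_+(0)$ from unity affects the relative corrections only at the next order. As an example, at the FBR point $(E,E_2)=(0.0370,0.1975)$ GeV of Table I of Ref.~\cite{torres},
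\begin{eqnarray}
&&10^3\,(R_S,R_1^+,R_1^-,R_2^+,R_2^-)\nonumber\\
&&\qquad=(-8.96,\ 5.28,\ 0.97,\ 0.42,\ 0.62),
\end{eqnarray}
and the density given there is lowered by $0.8\%$.

Our next application is the photon-inclusive rate, for which another order of integration is shorter. We put $s=z\kappa t$, $x=(1-z)\kappa t$, and $w=\kappa X$. In the decay $q\to k+W$, the variable $\kappa=1-W^2/t$ has density $2\kappa$ on $[0,1]$, and $X$ is uniform on $[b,a]$. In the subsequent decay $W\to l+p_\nu$, the variable $z$ is uniform on $[0,1]$, and
\begin{eqnarray}
y&=&(1-z)(1-\kappa)X+z(S-X)\\
&&\mbox{}+2\sqrt{z(1-z)(1-\kappa)(a-X)(X-b)}\,\cos\varphi,\nonumber
\end{eqnarray}
with a uniform azimuth $\varphi$. The total volume is $\int dy\,dx=Dt/2$. After the average over $\varphi$, the functions (\ref{eq:T}) are Laurent polynomials in $\kappa$ and $X$ and polynomials in $z$. The only average that is not rational is that of $1/X$,
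\begin{equation}
L=\frac1D\ln\frac{S+D}{S-D}.
\end{equation}
Averaging term by term, we obtain the relative correction
\begin{equation}
\delta=\frac{3\alpha}{4\pi}\,\frac{\int dt\,tD\,f_+U}{\int dt\,D^3f_+^2}, \label{eq:delta}
\end{equation}
where $0<t<(1-\sqrt r)^2$,
\begin{equation}
U=f'U_S+V_1U_{V_1}+V_2U_{V_2}+A_1U_{A_1},
\end{equation}
and
\begin{subequations}
\label{eq:U}
\begin{eqnarray}
9U_S&=&5D^2-(3S+5t)(S-2\mu tL)\nonumber\\
&&\mbox{}-8(3S^2-6\mu t-3tS+t^2)(SL-2),\\
9U_{V_1}&=&2S^2-\mu t-3tS+t^2+\mu tL(4t-3S),\\
18U_{V_2}&=&t(3S-2t-4\mu tL),\\
9U_{A_1}&=&D^2.
\end{eqnarray}
\end{subequations}
The constant $A_2$ drops out because $T_2^+$ and $T_2^-$ have the same average. We have restored by dimensional analysis the squared mass $\mu$ of the charged meson, which is $1$ here. The two orders of integration can be compared at small $b$. To first order in $b$, both $\int dy\,\Phi_S$ and $DtU_S/2$ equal $a^4b\,[25/9-(4/3)\ln(a/b)]$.

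Equations (\ref{eq:U}) also cover $K^0\to\pi^-e^+\nu_e\gamma$. Its amplitude is given in Eqs.~(3.2), (3.8), (3.13), and (3.16) of Ref.~\cite{gasser}. In the gauge $\epsilon\cdot p_2=0$ it reduces, up to an overall factor, to Eq.~(\ref{eq:M}) with
\begin{eqnarray}
&&p_1\leftrightarrow-p_2,\qquad V_2\to V_1-V_2+4f',\nonumber\\
&&A_2\to-A_1-A_2. \label{eq:cross}
\end{eqnarray}
This substitution leaves $q$ and the phase space of $q\to e\nu\gamma$ unchanged. Hence Eqs.~(\ref{eq:delta})--(\ref{eq:U}) hold with the new $V_2$, with $\mu=r$, and with $S=t-(1-r)$ in place of $S=t+(1-r)$. In both cases $D^2=S^2-4\mu t$. For the neutral kaon we use $V_1=-1.26$, $V_2=0.12$, and $A_1=0$ \cite{gasser}, with the errors of Eq.~(\ref{eq:input}), and $f'=0.356$.

For a polynomial $f_+$ the last integral is elementary as well. With $Q_j$ the Legendre functions of the second kind,
\begin{eqnarray}
m_j\equiv\int dt\,\frac{t^j}D&=&(1-r)^j\,Q_j\!\left(\frac{1+r}{1-r}\right),\nonumber\\
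\int dt\,t^jD&=&\frac{(1+r)m_{j+1}-m_{j+2}}{j+1},\nonumber\\
\int dt\,t^jDL&=&\frac{\pm(1-r)m_j-m_{j+1}}{j+1}, \label{eq:mom}
\end{eqnarray}
where the upper sign refers to $K^+$. The first line holds because the derivative of $t^jD$ yields the recurrence of the $Q_j$, starting from $m_0=-\frac12\ln r$. The other two follow by parts, using $d(DL)/dt=(2t-S)/(tD)$.

Table \ref{t:rate} collects the resulting numbers. The two totals come from Eqs.~(\ref{eq:mom}). For the FBR row we integrated Eqs.~(\ref{eq:second}) over $y$ exactly. We then applied a three-point Gauss--Jacobi rule in $\ln(1-b)$, with a weight that vanishes quadratically at both ends. This row is therefore approximate; the same rule gives the known moments $\int dt\,t^2D^3$ and $\int dt\,t^3D^3$ within $1\%$. The errors add in quadrature those of the inputs and do not include other terms of order $e^2p^6$. The $V_i$ and $A_i$ alone contribute $-7.9\times10^{-5}$ to the $K^\pm$ total. This is close to the $-7\times10^{-5}$ found numerically in Ref.~\cite{kubis} with photon cuts, which confirms our signs and normalization.

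\begin{table}
\caption{\label{t:rate}Coefficients of $f'$, $V_i$, and $A_i$ in the relative correction to the decay rate, and their weighted sum $\delta$, in units of $10^{-5}$. The $K^0$ row includes the substitution (\ref{eq:cross}).}
\begin{ruledtabular}
\begin{tabular}{lrrrrrr}
 & $f'$ & $V_1$ & $V_2$ & $A_1$ & $A_2$ & $\delta$\\
\hline
$K_{e3}^\pm$, FBR & $-1.9$ & $1.2$ & $0.4$ & $1.0$ & $0.04$ & $-3.4(6)$\\
$K_{e3}^\pm$, total & $-26.6$ & $3.67$ & $1.07$ & $2.62$ & $0$ & $-17(2)$\\
$K_{e3}^0$, total & $-148$ & $6.29$ & $2.28$ & $2.58$ & $0$ & $-60(5)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The values of $\delta$ cannot simply be added to the results of Refs.~\cite{seng21,seng22}, because the amplitude used there differs from $f_+\mathcal M_0$ by a contact term. It is the sum of a part $\mathcal M_A$, made of emission from the positron and the convection term, and a remainder $\mathcal M_B$ taken at lowest order. The convection term vanishes in our gauge, so Eq.~(\ref{eq:MB}) gives
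\begin{equation}
\mathcal M_A=f_+\mathcal M_0+\tfrac12f_1\mathcal C,\qquad\mathcal M_B=-\tfrac12\mathcal C,
\end{equation}
where $\mathcal C=\bar u\slashed\epsilon v_L$. For the neutral kaon, $f_1$ stands for $f_+-f_-$.

The last two terms of Eq.~(\ref{eq:M}) reduce to $\mathcal C$ when $d_\pm=4p_1/w$. Its interference with $\mathcal M_0$ is therefore $4(T_1^++T_1^-)/w$. Its square is $2W^2+4\,\mathbf l_\perp\cdot\mathbf p_{\nu\perp}$, with the components taken transverse to the photon. The averages of these two quantities, computed as before, are
\begin{eqnarray}
U_C&=&\tfrac43L(2S^2-\mu t-tS)-\tfrac29(19S-8t),\nonumber\\
U_{CC}&=&\tfrac29t(3SL-4).
\end{eqnarray}
Let $\delta_B$ be the part of the real-photon correction that is not contained in $|\mathcal M_A|^2$. It is given by Eq.~(\ref{eq:delta}) with $f_+U$ replaced by
\begin{equation}
-\tfrac12f_+U_C+\tfrac14(1-2f_1)U_{CC} \label{eq:old}
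\end{equation}
for the amplitude $\mathcal M_A+\mathcal M_B$, and by
\begin{equation}
f_+U-\tfrac12f_+f_1U_C-\tfrac14f_1^2U_{CC} \label{eq:new}
\end{equation}
for the amplitude (\ref{eq:M}). We keep $f_-$ in $\mathcal M_A$, as its definition in Refs.~\cite{seng21,seng22} prescribes. We set $f_-=-0.15$, the value that the monopole form factors of Ref.~\cite{seng21} take at $t\approx0.2$, which is the mean of $t$ in the dominant integral.

\begin{table}
\caption{\label{t:seng}The correction $\delta_B$ in units of $10^{-4}$. The last row is the difference between the two rows above it.}
\begin{ruledtabular}
\begin{tabular}{lrr}
 & $K_{e3}^\pm$ & $K_{e3}^0$\\
\hline
Refs.~\cite{seng21,seng22} & $-4(1)$ & $12(2)$\\
Same amplitude, Eq.~(\ref{eq:old}) & $-4.20$ & $11.74$\\
Through order $e^2p^4$, Eq.~(\ref{eq:new}) & $-5.62$ & $8.55$\\
Shift & $-1.4(2)$ & $-3.2(5)$\\
\end{tabular}
\end{ruledtabular}
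\end{table}

Table \ref{t:seng} shows that Eq.~(\ref{eq:old}) reproduces the published values in both channels. The terms omitted there are negative and exceed their power-counting estimate. If the virtual corrections of Ref.~\cite{seng22} are left as they stand, the long-distance RC to the total rates change from $2.1\times10^{-3}$ and $11.6\times10^{-3}$ to
\begin{equation}
\delta_{\mathrm{EM}}^{K^\pm e}=2.0\times10^{-3},\qquad\delta_{\mathrm{EM}}^{K^0e}=11.3\times10^{-3}.
\end{equation}
The estimated uncertainty due to real photons becomes four to five times smaller. The uncertainties due to virtual photons, $4.6\times10^{-4}$ and $2.4\times10^{-4}$ \cite{seng22}, are not affected and now dominate. In the neutral mode the shift is as large as the whole previous error. It raises the value of $|V_{us}|$ extracted from that mode by $0.016\%$, which is well below the present experimental error.

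To summarize, we have integrated analytically the real-photon terms of order $e^2p^4$ over the FBR and the TBR of the $K_{e3}^\pm$ Dalitz plot, and over the full phase space of $K_{e3}^\pm$ and $K_{e3}^0$ decays. The formulas involve only logarithms and are linear in $f'$, $V_i$, and $A_i$, so these parameters can be updated or fitted without a new integration. The new terms reduce the population of the FBR by about $0.6\%$, and they turn the real-photon error of the inclusive RC into a computed correction. We have not addressed the muon modes or the virtual corrections of the same order. Nor have we included multiple collinear emission \cite{bytev}, which moves events between the two regions and would have to be added in an analysis of the FBR alone at this accuracy.

\end{document}
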